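\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\knorm}[1]{\|#1\|_{\lambda_k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tos}{\rightrightarrows}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp stepsize condition for weak convergence of the
Douglas--Rachford method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that the Douglas--Rachford method converges weakly to a
  solution whenever its stepsizes $\lambda_k$ stay away from zero and
  differ from a sequence of bounded variation by a square-summable
  sequence. Nonincreasing bounds $|\lambda_k-\lambda|\le\delta_k$,
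  $|\lambda_{k+1}-\lambda_k|\le\eta_k$ guarantee convergence if and only
  if $\sum_k\min\{\delta_k^2,\eta_k\}<\infty$.
\end{abstract}

Throughout, $H$ denotes a real Hilbert space and operators $T:H\tos H$ are
identified with their graphs. Recall that $T$ is \emph{monotone} when
$\inner{x-x'}{v-v'}\ge0$ for all $(x,v),(x',v')\in T$, and \emph{maximal
monotone} when, in addition, it has no proper monotone extension. An
example is the normal cone operator $N_V=V\times V^\perp$ of a closed
subspace $V$.

Given maximal monotone operators $A$ and $B$, we study the inclusion
\begin{equation}
  \label{eq:p}
  0\in A(x)+B(x).
\end{equation}
It is solvable exactly when its extended solution set \cite{ES}
\[
  S(A,B)=\{(x,b)\;|\;(x,b)\in B,\ (x,-b)\in A\}
\]
is nonempty. We allow the Douglas--Rachford method to change its stepsize
$\lambda_k>0$ at every iteration, and to make absolute and relative errors
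with nonnegative tolerances satisfying
\begin{equation}
  \label{eq:tol}
  \sum_{k=1}^\infty(\alpha_k+\beta_k+\sigma_k^2)<\infty .
\end{equation}
Starting from $(x_0,b_0)\in B$, iteration $k=1,2,\dots$ has two parts.
\begin{description}
\item[(a)] Choose $(y_k,a_k)\in A$ with
  \begin{equation}
    \label{eq:s1}
    \norm{y_k-x_{k-1}+\lambda_k(a_k+b_{k-1})}
    \le\alpha_k+\sigma_k\norm{y_k-x_{k-1}}.
  \end{equation}
\item[(b)] Choose $(x_k,b_k)\in B$ with
  \begin{equation}
    \label{eq:s2}
    \norm{x_k-y_k+\lambda_k(b_k-b_{k-1})}
    \le\beta_k+\sigma_k\norm{x_k-y_k}.
  \end{equation}
\end{description}
The method is \emph{exact} if all tolerances are zero. In that case the
iterates exist and are unique by Minty's theorem~\cite{Minty}, and
\eqref{eq:s1}--\eqref{eq:s2} amount to
\begin{equation}
  \label{eq:exact}
  y_k=x_k+\lambda_k(b_k-b_{k-1}),\qquad
  a_k=-b_k-\lambda_k^{-1}(x_k-x_{k-1}).
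\end{equation}

The method goes back to Douglas and Rachford~\cite{DR} and to Lions and
Mercier~\cite{LM}. For a constant stepsize and $\sigma_k=0$,
Svaiter~\cite{Sv} proved that $(x_k,b_k)$ converges weakly to a point of
$S(A,B)$; the convergence need not be strong~\cite{BuC}. Lorenz and
Tran-Dinh~\cite{LT} extended Svaiter's theorem, for the exact method, to
stepsizes that are bounded away from zero and satisfy
$\sum_k|\lambda_{k+1}-\lambda_k|<\infty$. This bounded variation condition
reappears in the more general frameworks of \cite{LMN,ABDT}, and its
analogue is classical for the alternating direction method of
multipliers~\cite{HYW}. To our knowledge it is the weakest condition under
which convergence has been established for general $A$ and $B$. Xiao and
Razaviyayn~\cite{XR} allow unbounded variation in the convex case, but they
assume that the iterates are bounded and estimate only the best residual.

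We prove three theorems. The first contains those of \cite{Sv} and
\cite{LT}.

\begin{theorem}
  \label{th:main}
  Suppose that \eqref{eq:p} has a solution, that \eqref{eq:tol} holds, that
  $\inf_k\lambda_k>0$, and that there is a real sequence $\{\mu_k\}$ with
  \begin{equation}
    \label{eq:C}
    \sum_{k=1}^\infty|\mu_{k+1}-\mu_k|
    +\sum_{k=1}^\infty(\lambda_k-\mu_k)^2<\infty .
  \end{equation}
  Then there is $(\bar x,\bar b)\in S(A,B)$ such that
  $(x_k,b_k)\rightharpoonup(\bar x,\bar b)$ and
  $(y_k,a_k)\rightharpoonup(\bar x,-\bar b)$. In particular, $\{x_k\}$ and
  $\{y_k\}$ converge weakly to the same solution of \eqref{eq:p}.
\end{theorem}

The stepsizes may depend on the iterates. For instance, any rule that keeps
them within $O(k^{-s})$ of a positive constant, with $s>1/2$, is covered,
although their variation may then be infinite. The second theorem shows
that both series in \eqref{eq:C} are the right ones, separately and jointly.

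\begin{theorem}
  \label{th:sharp}
  Let $\{\delta_k\}$ and $\{\eta_k\}$ be positive nonincreasing sequences,
  let $\lambda>\delta_1$, and consider stepsizes such that
  \begin{equation}
    \label{eq:env}
    |\lambda_k-\lambda|\le\delta_k,\qquad
    |\lambda_{k+1}-\lambda_k|\le\eta_k,\qquad k=1,2,\dots
  \end{equation}
  \begin{enumerate}
  \item[(i)] If $\sum_k\min\{\delta_k^2,\eta_k\}<\infty$, then all such
    stepsizes satisfy the hypotheses of Theorem~\ref{th:main}.
  \item[(ii)] If $\sum_k\min\{\delta_k^2,\eta_k\}=\infty$, then there are
    such stepsizes, maximal monotone operators $A$ and $B$ in $L^2(\R)$ with
    $(0,0)\in S(A,B)$, and a starting point, for which the exact method
    generates unbounded sequences $\{x_k\}$ and $\{b_k\}$. Here $B$ is the
    normal cone operator of a closed subspace.
  \end{enumerate}
\end{theorem}

Taking $\eta_k=2\delta_k$, we see that a nonincreasing bound on
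$|\lambda_k-\lambda|$ guarantees convergence if and only if it is square
summable. Thus $\lambda_k\to\lambda$ is not enough, and neither is
$\lambda_k=\lambda+O(k^{-1/2})$. Taking $\delta_k$ constant, we see that a
nonincreasing bound on the increments guarantees convergence if and only if
it is summable. For $\delta_k=k^{-s}$ and $\eta_k=k^{-t}$ the guarantee holds
precisely when $s>1/2$ or $t>1$. By the third theorem, these exponents cannot
be lowered even for the problem of intersecting two subspaces, and hence not
for convex minimization.

\begin{theorem}
  \label{th:sub}
  In the setting of Theorem~\ref{th:sharp}, suppose that
  $\limsup_k k\min\{\delta_k^2,\eta_k\}=\infty$. Then there are closed
  subspaces $U,V$ of $\ell^2$, stepsizes satisfying \eqref{eq:env}, and a
  starting point, for which the exact method with $A=N_U$, $B=N_V$ generates
  an unbounded sequence $\{x_k\}$. If $\inf_k\min\{\delta_k^2,\eta_k\}>0$,
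  then $U$ and $V$ can be taken to be lines in $\R^2$.
\end{theorem}

We begin by converting a change of stepsize into a relative error.

\begin{lemma}
  \label{lm:red}
  It suffices to prove Theorem~\ref{th:main} under the assumptions
  \begin{equation}
    \label{eq:red}
    \sum_k|\lambda_{k+1}-\lambda_k|<\infty,\qquad
    \inf_k\lambda_k>0,\qquad \sup_k\sigma_k\le1/2 .
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:C}, $\{\mu_k\}$ and $\{\lambda_k\}$ have a common limit, which
  is positive. We may discard finitely many iterations, so we assume that
  $\inf_k\mu_k>0$. Put $\nu_k=\mu_k/\lambda_k$. For all $u,v\in H$,
  \[
    u+\mu_kv=\nu_k(u+\lambda_kv)+(1-\nu_k)u .
  \]
  Hence the same iterates satisfy \eqref{eq:s1} and \eqref{eq:s2} with
  stepsize $\mu_k$ and tolerances $\nu_k\alpha_k$, $\nu_k\beta_k$ and
  $\nu_k\sigma_k+|1-\nu_k|$. These satisfy \eqref{eq:tol}, since
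  $\sum_k(1-\nu_k)^2<\infty$. After finitely many more iterations are
  discarded, the relative tolerances are at most $1/2$.
\end{proof}

Assume \eqref{eq:red} until the end of the proof of Theorem~\ref{th:main}.
Following \cite{Sv}, we equip $H\times H$ with the Hilbert norms
\[
  \norm{(x,b)}_\mu=\big(\norm{x}^2+\mu^2\norm{b}^2\big)^{1/2},\qquad\mu>0,
\]
and compare each iteration with an exact one. Write $p_k=(x_k,b_k)$. Let
$(\hat y_k,\hat a_k)\in A$ and $\hat p_k=(\hat x_k,\hat b_k)\in B$ be the
result of one exact iteration from $p_{k-1}$ with stepsize $\lambda_k$, and
put
\[
  d_k=\norm{x_{k-1}-\hat y_k}=\lambda_k\norm{\hat a_k+b_{k-1}} .
\]
If $(x,v)$ and $(x',v')$ belong to one monotone operator, then
\begin{equation}
  \label{eq:minty}
  \norm{(x,v)-(x',v')}_\mu\le\norm{x-x'+\mu(v-v')} .
\end{equation}
The last inequality of the next lemma is due to Svaiter~\cite{Sv}; we include
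a proof.

\begin{lemma}
  \label{lm:bas}
  For every $k$ we have
  $\norm{\hat x_k-\hat y_k}\le\knorm{\hat p_k-p_{k-1}}\le d_k$, and
  \[
    \knorm{\hat p_k-p}^2+d_k^2\le\knorm{p_{k-1}-p}^2
    \qquad\text{for all }p\in S(A,B).
  \]
\end{lemma}
\begin{proof}
  Put $u=\hat x_k-x_{k-1}$ and $v=\lambda_k(\hat b_k-b_{k-1})$. By
  \eqref{eq:exact}, $\hat y_k=\hat x_k+v$ and
  $\lambda_k\hat a_k=-\lambda_k\hat b_k-u$. In particular
  $d_k=\norm{u+v}$, and the first assertion follows from \eqref{eq:minty}.

  Let $p=(x,b)$, $X=\hat x_k-x$ and $W=\lambda_k(\hat b_k-b)$. Monotonicity of
  $B$ and of $A$ gives $\inner XW\ge0$ and $\inner{X+v}{-W-u}\ge0$. Adding,
  we get $-\inner Xu-\inner Wv\ge\inner uv$. Therefore
  \[
    \knorm{p_{k-1}-p}^2=\norm{X-u}^2+\norm{W-v}^2
    \ge\norm X^2+\norm W^2+\norm{u+v}^2 . \qedhere
  \]
\end{proof}

\begin{corollary}
  \label{cr:qf}
  Let $\bar\lambda=\lim_k\lambda_k$ and $p\in S(A,B)$. Then
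  $\norm{p_k-p}_{\bar\lambda}$ converges, and
  \begin{equation}
    \label{eq:res}
    y_k-x_{k-1}\to0,\qquad a_k+b_{k-1}\to0 .
  \end{equation}
\end{corollary}
\begin{proof}
  Let $e_k=\knorm{(y_k,a_k)-(\hat y_k,\hat a_k)}$ and
  $f_k=\knorm{p_k-\hat p_k}$. From \eqref{eq:minty}, \eqref{eq:s1},
  \eqref{eq:s2} and the bound $\norm{\hat x_k-\hat y_k}\le d_k$,
  \[
    e_k\le\alpha_k+\sigma_k(d_k+e_k),\qquad
    f_k\le\beta_k+\sigma_k(f_k+d_k+e_k)+e_k .
  \]
  As $\sigma_k\le1/2$, this yields
  \begin{equation}
    \label{eq:ef}
    e_k\le2\alpha_k+2\sigma_kd_k,\qquad
    f_k\le\varepsilon_k+8\sigma_kd_k,
  \end{equation}
  where $\varepsilon_k=6\alpha_k+2\beta_k$. Put $t_k=\knorm{p_{k-1}-p}$ and
  $h_k=(t_k^2-d_k^2/2)^{1/2}$. By Lemma~\ref{lm:bas}, \eqref{eq:ef} and the
  Cauchy--Schwarz inequality in $\R^2$,
  \[
    \knorm{p_k-p}\le(t_k^2-d_k^2)^{1/2}+8\sigma_kd_k+\varepsilon_k
    \le(1+128\sigma_k^2)^{1/2}h_k+\varepsilon_k .
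  \]
  Consequently $t_{k+1}\le\pi_k(h_k+\varepsilon_k)$, where
  \[
    \pi_k=\max\{1,\lambda_{k+1}/\lambda_k\}\,(1+128\sigma_k^2)^{1/2},
    \qquad\sum_k(\pi_k-1)<\infty .
  \]
  Since $h_k\le t_k$, the sequence $\{t_k\}$ is bounded, say by $M$. Hence
  $t_{k+1}\le t_k-(t_k-h_k)+\varepsilon_k'$ with $\varepsilon_k'\ge0$
  summable. It follows that $\{t_k\}$ converges and that
  $\sum_k(t_k-h_k)<\infty$. As $\{p_k\}$ is bounded and
  $\lambda_k\to\bar\lambda>0$, the first assertion follows. Finally
  $d_k^2\le4M(t_k-h_k)$, so $d_k\to0$; then $e_k\to0$ by \eqref{eq:ef}, and
  \eqref{eq:res} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Corollary~\ref{cr:qf}, $\{p_k\}$ is bounded. As in \cite{BAC}, consider
  the operator
  \[
    K(x,b)=\big(A(x)+b\big)\times\big(B^{-1}(b)-x\big)
  \]
  in $H\times H$, whose set of zeros is $S(A,B)$. It is the sum of a maximal
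  monotone operator and a bounded skew linear map. Hence it is maximal
  monotone, and its graph is sequentially closed in the
  weak$\times$strong topology \cite[Corollary~25.5, Proposition~20.38]{BC}.
  We have
  \[
    (a_k+b_{k-1},\,x_{k-1}-y_k)\in K(y_k,b_{k-1}).
  \]
  By \eqref{eq:res}, the left-hand side and $(y_k,b_{k-1})-p_{k-1}$ tend to
  zero strongly. So the limit of every weakly convergent subsequence of
  $\{p_k\}$ lies in $S(A,B)$. Since $\norm{p_k-p}_{\bar\lambda}$ converges for
  each $p\in S(A,B)$, Opial's lemma~\cite{OP} shows that $\{p_k\}$ converges
  weakly to some $(\bar x,\bar b)\in S(A,B)$. By \eqref{eq:res},
  $(y_k,a_k)\rightharpoonup(\bar x,-\bar b)$.
\end{proof}

We turn to sharpness. The difficulty is that a divergent sequence must be
generated by \emph{one} pair of operators, so monotonicity has to hold
between any two iterates, however far apart. We obtain it from a transport
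equation. Given $w_0>0$, a measurable set $E\subset\R$ and positive sequences
$\{\omega_k\}$, $\{\lambda_k\}$, let $z_0=\one_{[0,w_0)}$ and let
$z_k\in W^{1,2}(\R)$ solve
\begin{equation}
  \label{eq:tr}
  z_k+q_kz_k'=z_{k-1},\qquad
  q_k=\begin{cases}
    \omega_k\lambda_k&\text{on }E,\\
    \omega_k/\lambda_k&\text{on }\R\setminus E.
  \end{cases}
\end{equation}
Thus $z_k$ is a bump that moves to the right with speed about $q_k$.
Lemma~\ref{lm:order} in Appendix~\ref{sec:tr} shows that this motion is
compatible with monotonicity. Lemma~\ref{lm:grow} chooses $E$ and
$\{\lambda_k\}$ so that the front of the bump outruns its back while the
height stays bounded below.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
  Put $\gamma_k=\min\{\delta_k,\sqrt{\eta_k}\}$, a nonincreasing sequence.

  (i) We have $\lambda_k\ge\lambda-\delta_1>0$. Define
  \[
    \mu_k=\lambda+\operatorname{sign}(\lambda_k-\lambda)
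    \max\{|\lambda_k-\lambda|-\gamma_k,0\}.
  \]
  Then $|\lambda_k-\mu_k|\le\gamma_k$, which is square summable. If
  $\gamma_k^2=\eta_k$, then
  \[
    |\mu_{k+1}-\mu_k|\le|\lambda_{k+1}-\lambda_k|+\gamma_k-\gamma_{k+1}
    \le\gamma_k^2+\gamma_k-\gamma_{k+1}.
  \]
  If $\gamma_k=\delta_k$, then $\mu_k=\lambda$ and
  $|\mu_{k+1}-\mu_k|\le\delta_{k+1}-\gamma_{k+1}\le\gamma_k-\gamma_{k+1}$.
  Hence \eqref{eq:C} holds.

  (ii) Multiplying the stepsizes by a positive constant and dividing $A$, $B$
  and $b_0$ by it leaves $x_k$ unchanged and rescales $b_k$. It also multiplies
  $\lambda$, $\delta_k$ and $\eta_k$ by that constant, which does not affect
  the hypothesis. So we may assume that $\lambda=1$. Let
  $\omega_k=\gamma_k/6$. Lemma~\ref{lm:grow} provides $w_0$, $E$ and stepsizes
  with $|\lambda_k-1|\le\omega_k$ and
  $|\lambda_{k+1}-\lambda_k|\le2\omega_k^2$, so that \eqref{eq:env} holds.
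  With $z_k$ as in \eqref{eq:tr}, put
  \[
    V=\{u\in L^2(\R)\;|\;u=0\text{ outside }E\},\quad B=N_V,\quad
    x_k=z_k\one_E,\quad b_k=-z_k\one_{\R\setminus E}.
  \]
  Then $(x_k,b_k)\in B$, and $\{x_k\}$, $\{b_k\}$ are unbounded by
  Lemma~\ref{lm:grow}. Define $(y_k,a_k)$, $k\ge1$, by \eqref{eq:exact}.
  By \eqref{eq:tr},
  \[
    (y_k,a_k)=(z_k,\omega_kz_k')\ \text{ on }E,\qquad
    (y_k,a_k)=(\omega_kz_k',z_k)\ \text{ on }\R\setminus E .
  \]
  Integration by parts gives $\inner{y_k}{a_k}=\omega_k\inner{z_k}{z_k'}=0$
  and, for $1\le j<k$,
  \[
    \inner{y_k-y_j}{a_k-a_j}
    =\inner{z_k-z_j}{\omega_kz_k'-\omega_jz_j'}
    =(\omega_j-\omega_k)\inner{z_k'}{z_j}.
  \]
  This is nonnegative by Lemma~\ref{lm:order}. Therefore
  $\{(0,0)\}\cup\{(y_k,a_k)\;|\;k\ge1\}$ is monotone. Let $A$ be a maximal
  monotone extension of it, which exists by Zorn's lemma. Then
  $(0,0)\in S(A,B)$, and by \eqref{eq:exact} our sequences are those of the
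  exact method for $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
  Again assume that $\lambda=1$, and put
  $\gamma_k=\frac12\min\{\delta_k,\sqrt{\eta_k}\}\le\frac12$. The statement on
  lines is Lemma~\ref{lm:lines}(i) of Appendix~\ref{sec:lines}, with
  $\gamma=\inf_k\gamma_k$.

  For the general statement we define the stepsizes in consecutive blocks
  $j=1,2,\dots$, starting from $\lambda_1=1$. Suppose that
  $\lambda_1,\dots,\lambda_m\in[1/2,3/2]$ are already defined and
  $\lambda_m=1$. For an index $L\ge2m+2$ put $\gamma=\gamma_L$,
  $\omega=\gamma/2000$ and $M=\lfloor L\omega/20\rfloor-1$. As
  $\limsup_LL\gamma_L^2=\infty$ and $10\omega M\ge L\omega^2/2-1$, we can
  choose $L$ so that $M\ge1$ and $2^{-m-2}e^{10\omega M}\ge4^j$.
  Lemma~\ref{lm:lines}(ii) extends the stepsizes up to an index $N_j+1\le L$,
  with $\lambda_{N_j+1}=1$. They respect \eqref{eq:env}, because
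  $\gamma\le\gamma_k$ for $k\le L$. The lemma also gives lines
  $U_j,V_j\subset\R^2$ for which the exact method, started at $x_0=(1,0)$,
  $b_0=0$, has $\norm{x_{N_j}}\ge4^j$.

  In the Hilbert sum of countably many copies of $\R^2$, let
  $U=\bigoplus_jU_j$ and $V=\bigoplus_jV_j$. Start from $b_0=0$ and from the
  point $x_0$ whose $j$th component is $(2^{-j},0)$. The method acts linearly
  on each component, so $\norm{x_{N_j}}\ge2^j$.
\end{proof}

Theorem~\ref{th:sharp} is about nonincreasing bounds. It does not say that
\eqref{eq:C} is necessary for each individual sequence of stepsizes, and this
is in fact false.

\begin{remark}
  Let $\lambda_k=2$ if $k$ is a power of $4$ and $\lambda_k=1$ otherwise.
  Then \eqref{eq:C} fails, but the exact method converges weakly whenever
  there is some $p\in S(A,B)$. Indeed, an iteration with unit stepsize applies
  a fixed nonexpansive map to $x_{k-1}+b_{k-1}$ and moves it by $d_k$
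  \cite{LM}, so $d_k$ does not increase along consecutive unit steps. Let
  $k=4^j$ and $k'=4^{j-1}$ with $j\ge1$. By Lemma~\ref{lm:bas}, whose proof does
  not use \eqref{eq:red}, a unit step from $p_{k-1}$ would have residual at
  most $2^{1-j}\norm{p_{k'}-p}_1$. Now $y_k=(I+2T)^{-1}x_{k-1}$ with
  $T=A+b_{k-1}$, and $\norm{x-(I+2T)^{-1}x}\le2\norm{x-(I+T)^{-1}x}$ for all
  $x$. Hence
  \[
    \norm{p_k-p_{k-1}}_1\le d_k\le2^{2-j}\norm{p_{k'}-p}_1,\qquad
    \norm{p_k-p}_1\le(1+2^{2-j})\norm{p_{k'}-p}_1 .
  \]
  Thus $\{p_k\}$ is bounded and $\sum_jd_{4^j}<\infty$. Iteration $k=4^j$ is an
  iteration with unit stepsize and absolute errors at most $d_k/2$, so
  Theorem~\ref{th:main} applies.
\end{remark}

We have not characterized the individual sequences of stepsizes that work for
all problems. Nor have we found the exact threshold for pairs of
subdifferentials, where Theorem~\ref{th:sub} leaves cases such as
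$\lambda_k=\lambda+O(k^{-1/2})$ undecided, or in finite dimension.

Several ingredients above come from earlier work. The proof of
Theorem~\ref{th:main} follows the plan of \cite{Sv}. Square-summable relative
tolerances were used for the proximal point method by Han and He~\cite{HH};
the added observation is that they absorb oscillations of the stepsize. For a
different use of relative errors in the Douglas--Rachford method, see
\cite{Sv2}. Taking $B=N_V$ leads to Spingarn's method of partial
inverses~\cite{Sp}, which also underlies the example in \cite{BuC}. Orbits
that slow down while escaping weakly go back to Genel and
Lindenstrauss~\cite{GL}, and the mechanism in Appendix~\ref{sec:lines} is
classical parametric resonance.

\appendix

\section{Auxiliary results on the transport equation}
\label{sec:tr}

Put $Q_k(t)=\int_0^tds/q_k(s)$, an increasing bi-Lipschitz bijection of $\R$.
For bounded measurable $u$ define
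\[
  (G_ku)(t)=\int_{-\infty}^tu(s)\,e^{Q_k(s)-Q_k(t)}\,\frac{ds}{q_k(s)} .
\]
This is an average of the values of $u$ on $(-\infty,t]$. The function $v=G_ku$
is Lipschitz and satisfies $v+q_kv'=u$ almost everywhere. The kernel is
dominated by an integrable convolution kernel, so $v\in W^{1,2}(\R)$ if also
$u\in L^2(\R)$. The solutions of \eqref{eq:tr} are therefore
$z_k=G_kz_{k-1}$, and $0\le z_k\le1$.

\begin{lemma}
  \label{lm:order}
  For any data in \eqref{eq:tr}, we have $\inner{z_k'}{z_j}\ge0$ whenever
  $1\le j<k$.
\end{lemma}
\begin{proof}
  We first find $0=m_0\le m_1\le\cdots$ such that $z_k$ is nondecreasing on
  $(-\infty,m_k]$ and nonincreasing on $[m_k,\infty)$, and such that for
  $k\ge1$
  \begin{equation}
    \label{eq:cross}
    z_k\le z_{k-1}\ \text{ on }(-\infty,m_k),\qquad
    z_k\ge z_{k-1}\ \text{ on }(m_k,\infty).
  \end{equation}
  The case $k=0$ is clear. Suppose that $m_{k-1}$ has been found. For
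  $t\le m_{k-1}$, averaging gives $z_k(t)\le z_{k-1}(t)$. The set
  $J=\{t\ge m_{k-1}\;|\;z_k(t)\ge z_{k-1}(t)\}$ is nonempty, since otherwise
  \eqref{eq:tr} would make the nonnegative function $z_k\in L^2(\R)$ strictly
  increasing on a half-line. If $s\in J$ and $t>s$, then $z_k(t)$ is an average
  of $z_k(s)$ and of values of $z_{k-1}$ on $[s,t]$. All of these are at least
  $z_{k-1}(t)$, so $t\in J$. Thus \eqref{eq:cross} holds with $m_k=\inf J$, and
  the sign of $z_k'$ is then read from \eqref{eq:tr}.

  Let $1\le j<k$. By \eqref{eq:cross}, the continuous function $z_k-z_j$ is
  nonpositive on $(-\infty,m_j]$ and nonnegative on $[m_k,\infty)$. It is
  nondecreasing on $[m_j,m_k]$. So there is $s\in[m_j,m_k]$ such that
  $z_k\le z_j$ to the left of $s$ and $z_k\ge z_j$ to the right. Put
  $h=z_k(s)=z_j(s)$. Since $z_k'\ge0$ to the left of $s$ and $z_j'\le0$ to the
  right,
  \begin{align*}
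    \int_{-\infty}^sz_k'z_j&\ge\int_{-\infty}^sz_k'z_k=\frac{h^2}2,\\
    \int_s^\infty z_k'z_j&=-h^2-\int_s^\infty z_kz_j'
    \ge-h^2-\int_s^\infty z_jz_j'=-\frac{h^2}2 .
  \end{align*}
  Adding the two estimates gives the result.
\end{proof}

\begin{lemma}
  \label{lm:grow}
  Let $\{\omega_k\}\subset(0,1/6]$ be nonincreasing, with
  $\sum_k\omega_k^2=\infty$, and let $w_0=2^{15}$. There are a measurable set
  $E$ and stepsizes satisfying
  \begin{equation}
    \label{eq:steps}
    |\lambda_k-1|\le\omega_k,\qquad|\lambda_{k+1}-\lambda_k|\le2\omega_k^2,
  \end{equation}
  such that the solutions of \eqref{eq:tr} have
  $\sup_k\int_Ez_k^2=\sup_k\int_{\R\setminus E}z_k^2=\infty$.
\end{lemma}
\begin{proof}
  \emph{Step 1: amplitudes.} Let
  $\kappa_k=\inf_{j\ge k}\big(\omega_j+\sum_{i=k}^{j-1}\omega_i^2\big)$. Then
  $\kappa_k=\min\{\omega_k,\kappa_{k+1}+\omega_k^2\}$, whence
  \[
    0\le\kappa_k\le\omega_k,\qquad0\le\kappa_k-\kappa_{k+1}\le\omega_k^2 .
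  \]
  For each $k$, either $\kappa_k=\omega_k$ or
  $\omega_k^2=\kappa_k-\kappa_{k+1}$. Therefore, for every $N$,
  \begin{equation}
    \label{eq:kappa}
    \sum_{k\le N}\omega_k^2\le1+\sum_{k\le N}\kappa_k\omega_k .
  \end{equation}

  \emph{Step 2: the stepsizes and the set $E$.} We define points $l_k<r_k$,
  which will track the two edges of the bump, in stages $n=0,1,\dots$. Let
  $k_0=0$, $l_0=0$ and $r_0=w_0$. Given $k_n$, put $w_n=r_{k_n}-l_{k_n}$, and for
  $k=k_n+1,k_n+2,\dots$ define
  \begin{gather*}
    s_k=l_{k-1}-l_{k_n},\qquad
    \chi_k=\min\big\{1,\max\{0,\ w_n/4-|s_k-w_n/2|\}\big\},\\
    \rho_k=1+\kappa_k\chi_k,\qquad
    l_k=l_{k-1}+\omega_k/\rho_k,\qquad r_k=r_{k-1}+\omega_k\rho_k .
  \end{gather*}
  Stage $n$ ends at the first index $k=k_{n+1}$ with $l_k\ge r_{k_n}$; it exists
  because $\sum_k\omega_k=\infty$. Note that $1\le\rho_k\le7/6$. Both points
  advance by less than $1$ at each step, and $r_k$ advances at least as much as
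  $l_k$, so $\{w_n\}$ is nondecreasing. In stage $n$ we set $\lambda_k=\rho_k$ if
  $n$ is even and $\lambda_k=1/\rho_k$ if $n$ is odd.

  At the first and the last index of a stage, $\chi_k=0$ and $\lambda_k=1$.
  Within a stage, $|\chi_{k+1}-\chi_k|\le\omega_k$, so
  \[
    |\lambda_{k+1}-\lambda_k|\le|\rho_{k+1}-\rho_k|
    \le\kappa_k-\kappa_{k+1}+\kappa_k\omega_k\le2\omega_k^2 .
  \]
  As also $|\lambda_k-1|\le\kappa_k$, we have \eqref{eq:steps}. Let
  \[
    I_0=[0,r_0),\qquad I_{n+1}=[r_{k_n},r_{k_{n+1}}),\qquad
    E=\bigcup_{n\text{ odd}}I_n .
  \]
  Then $[l_{k_n},r_{k_n})\subset I_n$, and for $k$ in stage $n$
  \begin{equation}
    \label{eq:speeds}
    q_k=\omega_k/\rho_k\ \text{ on }I_n,\qquad
    q_k=\omega_k\rho_k\ \text{ on }I_{n+1}.
  \end{equation}
  If in addition $\rho_k>1$, then $w_n/4<s_k<3w_n/4$. So in this stage the left
  point has travelled more than $w_n/4$ before step $k$, and has more than
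  $w_n/4$ to go before reaching $r_{k_n}$. The right point advances at least as
  much in both parts of the stage. Hence
  \begin{equation}
    \label{eq:margin}
    l_{k-1}+[-w_n/4,w_n/4]\subset I_n,\qquad
    r_{k-1}+[-w_n/4,w_n/4]\subset I_{n+1}.
  \end{equation}

  \emph{Step 3: the width tends to infinity.} The sum of $\omega_k$ over stage
  $n$ is at most $\frac76(w_n+1)\le2w_n$. Step $k$ increases $r_k-l_k$ by
  $\omega_k(\rho_k-1/\rho_k)$, which lies between $\omega_k\kappa_k\chi_k$ and
  $2\omega_k\kappa_k\chi_k$. In particular $w_{n+1}\le2w_n$. The steps of stage
  $n$ with $\chi_k=1$ advance the left point by at least $w_n/2-3\ge w_n/4$ in
  total, so
  \[
    w_{n+1}-w_n\ge\kappa_{k_{n+1}}w_n/4 .
  \]
  The sum of $\kappa_k\omega_k$ over stage $n+1$ is therefore at most
  $2\kappa_{k_{n+1}}w_{n+1}\le16(w_{n+1}-w_n)$. Over stage $0$ it is at most
  $w_0$. By \eqref{eq:kappa},
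  \begin{equation}
    \label{eq:var}
    \sum_{k\le k_{n+1}}\omega_k^2\le1+w_0+16(w_n-w_0)\le16w_n .
  \end{equation}
  In particular $w_n\to\infty$.

  \emph{Step 4: the bump keeps its height.} Let $\tau_1,\tau_2,\dots$ be
  independent exponential random variables of mean $1$. Define $X_0=l_0$,
  $Y_0=r_0$ and
  \[
    Q_k(X_k)=Q_k(X_{k-1})+\tau_k,\qquad Q_k(Y_k)=Q_k(Y_{k-1})+\tau_k .
  \]
  Then $X_k<Y_k$. Given $X_{k-1}=s$, the distribution function of $X_k$ is
  $G_k\one_{[s,\infty)}$. So $G_k$ maps the distribution function of $X_{k-1}$
  to that of $X_k$, and likewise for $Y_k$. By linearity and induction,
  \begin{equation}
    \label{eq:prob}
    z_k(t)=\mathbb P(X_k\le t)-\mathbb P(Y_k\le t)=\mathbb P(X_k\le t<Y_k).
  \end{equation}
  Consider the sums of independent centered random variables
  \[
    \xi_k=\sum_{i\le k}\frac{\omega_i}{\rho_i}(\tau_i-1),\qquad
    \zeta_k=\sum_{i\le k}\omega_i\rho_i(\tau_i-1).
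  \]
  For $m\ge0$ let $n(m)$ be the largest $n$ with $w_n<2^{m+1}w_0$. By
  \eqref{eq:var}, both sums have variance at most $2^{m+6}w_0$ at
  $k=k_{n(m)+1}$. By Kolmogorov's maximal inequality, each of them exceeds
  $2^mw_0/8$ in absolute value at some $k\le k_{n(m)+1}$ with probability at
  most $2^{12-m}/w_0$. The total over both sums and all $m$ is $2^{14}/w_0=1/2$.
  Since each $w_n$ lies in some interval $[2^mw_0,2^{m+1}w_0)$, the event
  \[
    \Omega=\big\{\,|\xi_k|\le w_n/8\text{ and }|\zeta_k|\le w_n/8
    \text{ for all }n\text{ and all }k\le k_{n+1}\big\}
  \]
  has probability at least $1/2$.

  We claim that $X_k=l_k+\xi_k$ and $Y_k=r_k+\zeta_k$ on $\Omega$. This holds
  for $k=0$. Suppose that it holds for $k-1$, where $k$ is in stage $n$. If
  $\rho_k=1$, then $q_k\equiv\omega_k$ and the claim for $k$ is immediate. If
  $\rho_k>1$, the two points
  \[
    X_{k-1}=l_{k-1}+\xi_{k-1},\qquad
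    X_{k-1}+\omega_k\tau_k/\rho_k=l_k+\xi_k
  \]
  lie within $w_n/8+1\le w_n/4$ of $l_{k-1}$. By \eqref{eq:margin} and
  \eqref{eq:speeds}, $q_k=\omega_k/\rho_k$ between them, so the second one is
  $X_k$. The same argument in $I_{n+1}$ applies to $Y_k$, and the claim is
  proved.

  By \eqref{eq:prob}, $z_{k_n}\ge1/2$ on $[l_{k_n}+w_n/8,\,r_{k_n}-w_n/8)$,
  which is contained in $I_n$. Hence
  $\int_{I_n}z_{k_n}^2\ge3w_n/16\to\infty$. The interval $I_n$ is contained in
  $E$ for odd $n$ and in $\R\setminus E$ for even $n$.
\end{proof}

\section{An auxiliary result on two lines}
\label{sec:lines}

\begin{lemma}
  \label{lm:lines}
  Let $0<\gamma\le1/2$, $\omega=\gamma/2000$, $U=\R(1,\omega)$ and $V=\R(1,0)$.
  Consider the exact method for $A=N_U$, $B=N_V$, started at $x_0=(1,0)$,
  $b_0=0$, and the bounds
  \begin{equation}
    \label{eq:lb}
    |\lambda_k-1|\le\gamma,\qquad|\lambda_{k+1}-\lambda_k|\le\gamma^2 .
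  \end{equation}
  \begin{enumerate}
  \item[(i)] There are stepsizes satisfying \eqref{eq:lb} for all $k$ for which
    $\{x_k\}$ is unbounded.
  \item[(ii)] Let $\lambda_1,\dots,\lambda_m\in[1/2,3/2]$ with $\lambda_m=1$,
    and let $M\ge1$ be an integer. There are $N$ with
    $m<N\le m+10(M+1)/\omega$, and stepsizes
    $\lambda_{m+1},\dots,\lambda_{N+1}$ with $\lambda_{N+1}=1$, such that
    \eqref{eq:lb} holds for $m\le k\le N$ and
    $\norm{x_N}\ge2^{-m-2}e^{10\omega M}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $x_k=(u_k,0)$ and $b_k=(0,v_k)$. By \eqref{eq:exact}, the conditions
  $y_k\in U$ and $a_k\in U^\perp$ give
  \[
    u_k=\frac{u_{k-1}-\omega\lambda_kv_{k-1}}{1+\omega^2},\qquad
    v_k=\frac{v_{k-1}+\omega u_{k-1}/\lambda_k}{1+\omega^2}.
  \]
  Let $(u_k,v_k)=R_k(\cos\theta_k,\sin\theta_k)$, with $\theta_0=0$. In the
  orthonormal frame rotated by $\theta=\theta_{k-1}$, the vector
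  $(1+\omega^2)(u_k,v_k)/R_{k-1}$ has coordinates
  \[
    1-\frac\omega2\big(\lambda_k-\lambda_k^{-1}\big)\sin2\theta,\qquad
    \omega\big(\lambda_k\sin^2\theta+\lambda_k^{-1}\cos^2\theta\big).
  \]
  For $\lambda_k\in[1/2,3/2]$ they lie in $[1-\omega,1+\omega]$ and
  $[\omega/2,2\omega]$ respectively. Hence $R_k\ge R_{k-1}/2$, and we may take
  \[
    \omega/3\le\theta_k-\theta_{k-1}\le3\omega .
  \]
  For $\lambda_k=1$ we have $\log(R_k/R_{k-1})\ge-\omega^2$. For the rule
  \begin{equation}
    \label{eq:rule}
    \lambda_k=1-\gamma\sin2\theta_{k-1}
  \end{equation}
  the first coordinate is at least $1+\frac12\omega\gamma\sin^22\theta_{k-1}$,
  so
  \[
    \log(R_k/R_{k-1})\ge\tfrac14\omega\gamma\sin^22\theta_{k-1}-\omega^2 .
  \]

  Call \emph{half-turn} the set of indices $k$ with
  $\theta_{k-1}\in[i\pi,(i+1)\pi)$, for a given integer $i\ge0$. It has at most
  $10/\omega$ elements. At least $1/(8\omega)$ of them have
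  $\theta_{k-1}-i\pi\in[\pi/8,3\pi/8]$, where $\sin^22\theta_{k-1}\ge1/2$. So a
  half-turn that uses \eqref{eq:rule} increases $\log R_k$ by at least
  $\gamma/64-10\omega\ge10\omega$, and at its end $\norm{x_k}\ge R_k/2$. Under
  \eqref{eq:rule}, consecutive stepsizes differ by at most
  $6\gamma\omega\le\gamma^2$, and the first and last stepsizes of a half-turn
  differ from $1$ by at most the same amount.

  For (i), use \eqref{eq:rule} at every iteration. For (ii), keep $\lambda_k=1$
  until the half-turn containing the index $m+1$ is complete. This takes at most
  $10/\omega$ steps and reduces $R_k$ by at most a factor $e^{10\omega}\le2$.
  Then use \eqref{eq:rule} for $M$ half-turns, and let $N$ be the last index of
  the last one.
\end{proof}

\end{document}
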